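\documentclass[preprint,nofootinbib,amsmath,amssymb,floatfix]{revtex4}
\begin{document}

\title{Comment on the top quark content of a pseudoscalar meson at 125 GeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that QCD does not contain the toponium--glueball mixture proposed as a
Higgs impostor. Spectral positivity and the short-distance expansion at Euclidean
momenta limit the $t\bar t$ wave function of any pseudoscalar at 125 GeV to
$|\psi(0)|^2<1.6\;\text{GeV}^3$, at least 70 times below what the mixing models
require. The leptonic width of such a state through $Z$ exchange is less than
$5\times10^{-5}$ of that of the Higgs boson. We also solve exactly the underlying
extremal problem: if a Laplace sum rule lies between two multiples of a power law,
the best possible bounds on a pole residue and on the integrated spectral
function are attained by an explicit geometric tower of poles.
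\end{abstract}

\maketitle

Shortly after the discovery of the boson at 125 GeV~\cite{discovery},
Cea~\cite{Cea:2012} proposed that it is a mixture of the pseudoscalar toponium
$\eta_t$ and a glueball $\eta_g$, which decays like the Higgs boson except into
leptons. The model was refined in Ref.~\cite{Cea:2016}, and a mixture of $\eta_t$
and $\eta_b$ was suggested by Moffat~\cite{Moffat}. The measured
parity~\cite{parity} and $\tau^+\tau^-$ decay~\cite{tautau} have since shown that
the observed boson is not such a meson. These measurements identify one particle.
They do not tell us whether QCD can produce a state with a sizable $t\bar t$
component far below threshold. The small two-gluon annihilation amplitude does not
settle the matter either, because Refs.~\cite{Cea:2012,Cea:2016} attribute the
mixing to many strongly coupled gluons.

The purpose of this note is to answer that question with no model of the state or
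of the mixing. We first bound the top content and the leptonic width of an
arbitrary pseudoscalar. We then determine exactly how large a pole can be hidden in
a scale-invariant correlator known with finite accuracy. The latter result is a
theorem on positive measures. The statements about QCD assume, in addition, that
the short-distance expansion holds at large Euclidean momenta. Local quark--hadron
duality is never used.

Let $X$ be a pseudoscalar state of six-flavor QCD with mass $M$. We use the
renormalization group invariant densities $P_q=2m_q\,\bar q\,i\gamma_5q$ and write
\begin{equation}
\label{def}
|\langle0|P_q|X\rangle| \;=\; f_q\,M^2 \; .
\end{equation}
Suppose that $X$ has a nonrelativistic $t\bar t$ component whose wave function at
the origin is $\psi(0)$. The operator $P_t$ annihilates the pair with amplitude
$2m_t\sqrt{6}\,\psi(0)$, where $\sqrt6$ comes from spin and color. The relativistic
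normalization of the state supplies a factor $\sqrt{2M}$, so that
\begin{equation}
\label{psi}
f_t^2M^4 \;=\; 48\,m_t^2\,M\,|\psi(0)|^2 \; .
\end{equation}
For $X=\eta_g\cos\theta-\eta_t\sin\theta$ we have $\psi(0)=-\Psi(0)\sin\theta$,
where $\Psi$ is the wave function of $\eta_t$. If several toponium levels mix,
$\psi(0)$ is the corresponding coherent sum. The light component adds to
$\langle0|P_t|X\rangle$ a term of hadronic size, negligible beside the
$10^4\;\text{GeV}^3$ at issue below. If covariantly normalized states are mixed
instead, $M$ on the right of Eq.~(\ref{psi}) becomes $m_{\eta_t}$, and our limits
get stronger.

The correlator of two densities $P_t$ has a positive spectral measure $\rho$, to
which $X$ contributes $f_t^2M^4\delta(s-M^2)$. The Borel transform of the Euclidean
correlator~\cite{SVZ} therefore satisfies
\begin{equation}
\label{onepoint}
L(\tau)\;=\;\int_0^\infty e^{-\tau s}\rho(ds)\;\ge\;f_t^2M^4\,e^{-\tau M^2}\; .
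\end{equation}
This inequality is a classical way of bounding the decay constants of ground
states~\cite{Narison}. It also holds for the total weight at $s\le M^2$, so it is
not evaded by giving $X$ a width or by splitting it into several states. It is very
restrictive here, because for $\tau\sim1/M^2$ the $t\bar t$ cut is exponentially
small, while the remaining gluonic cut starts at order $\alpha_s^2$.

Indeed, the perturbative discontinuity below threshold is known from the gluonic
width of a CP-odd Higgs boson $A$ of mass $\sqrt s$. It equals
$4v^2\sqrt s\,\Gamma[A\to gg]/\pi$ with $v=246$ GeV, which
gives~\cite{Spira,CKSB}
\begin{equation}
\label{pert}
\begin{split}
\rho_{\text{pert}}(s)\;=\;\frac{a_s^2s^2}{8\pi^2}\,
F^2\Big(\frac{s}{4m_t^2}\Big)\Big[\,&1+a_s\Big(\frac{221}{12}-\frac{23}{6}\,l\Big)\\
&+a_s^2\Big(171.5-5\ln\frac{m_t^2}{M^2}-105.7\,l+11.0\,l^2\Big)\Big]\; .
\end{split}
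\end{equation}
Here $a_s=\alpha_s(M)/\pi$, $l=\ln(s/M^2)$, and $F(z)=z^{-1}\arcsin^2\!\sqrt z$ is
the top triangle. The bracket is taken in the heavy top limit. We do not assume
that Eq.~(\ref{pert}) resembles the true spectrum. It serves only to evaluate the
Borel transform of the perturbative Euclidean correlator, which we write as
\begin{equation}
\label{K}
L(\tau)\;=\;K\,\frac{a_s^2}{4\pi^2\tau^3}\; .
\end{equation}
At leading order $K=1$, and Eq.~(\ref{onepoint}) is strongest at $\tau=3/M^2$.
There the weight $s^2e^{-\tau s}$ gives the averages $\langle l\rangle=-0.176$,
$\langle l^2\rangle=0.426$, $\langle s\rangle=M^2$ and
$\langle s^2\rangle=4M^4/3$. We take $M=125$ GeV, $m_t=173$ GeV and
$\alpha_s(M)=0.113$. The factor $F^2=1+\frac23z+\frac7{15}z^2+\dots$ then averages
to 1.10, and
\begin{equation}
\label{Knum}
K\;\simeq\;1.10\,(1+19.1\,a_s+192\,a_s^2)\;\simeq\;1.10\,(1+0.69+0.25)\;\simeq\;2.1\; .
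\end{equation}
The Born $t\bar t$ density is less than $3m_t^2s/(2\pi^2)$. With
$y=4m_t^2\tau\simeq23$, it adds to $K$ less than
$\frac32\,y(1+y)e^{-y}/a_s^2<10^{-4}$. Coulomb effects change this only by a factor
of order one. Soft gluons, however many, enter through the condensates. Since
$\tau^{-1/2}=72$ GeV, their expansion parameter is
$\langle\alpha_sG^2\rangle\tau^2\sim10^{-9}$. The only appreciable uncertainty is
thus the truncation of the series. We allow $K\le3$, a margin of more than three
times the last computed term. Equations~(\ref{psi}), (\ref{onepoint}) and (\ref{K})
give
\begin{equation}
\label{bound}
|\psi(0)|^2\;\le\;\Big(\frac e3\Big)^3\,
\frac{K\,\alpha_s^2\,M^5}{192\,\pi^4\,m_t^2}\;=\;0.52\,K\;\text{GeV}^3\; ,
\end{equation}
and hence
\begin{equation}
\label{numbers}
|\psi(0)|^2\;<\;1.6\;\text{GeV}^3\; ,\qquad f_t\;<\;1.1\;\text{GeV}\; .
\end{equation}

The restriction is not peculiar to the operator $P_t$. For the divergence of
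$\bar t\gamma_\mu\gamma_5t$ the anomaly replaces $F$ by $F-1\simeq s/(12m_t^2)$, a
cancellation familiar from the charm content of the $\eta'$~\cite{FPG}. The same
argument at $\tau=5/M^2$ bounds the axial decay constant by
$(e/5)^{5/2}a_sM^3/(\sqrt{48}\,\pi m_t^2)\simeq24$ MeV. This is stronger still, but
it is only a leading order result and we shall not use it.

Let us compare Eq.~(\ref{bound}) with the models. The mass matrix of
Refs.~\cite{Cea:2012,Cea:2016} is $\text{diag}(m_{\eta_g},m_{\eta_t})$ plus a common
annihilation term $A$ in every entry. Its two eigenvalue equations read
$A(1-\tan\theta)=M-m_{\eta_g}=(m_{\eta_t}-M)\tan\theta$, so the masses fix the
angle:
\begin{equation}
\label{angle}
\tan\theta\;=\;\frac{M-m_{\eta_g}}{m_{\eta_t}-M}\; .
\end{equation}
With $m_{\eta_g}=2.6$ GeV this is $29^\circ$ for $m_{\eta_t}=344$
GeV~\cite{Cea:2016}. For $m_{\eta_t}=321$ GeV it is $32^\circ$, but we keep the value
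$19^\circ$ quoted in Ref.~\cite{Cea:2012}, which favors the model. A Coulomb
potential $-4\alpha_c/(3r)$ gives $|\Psi(0)|^2=(2m_t\alpha_c/3)^3/\pi$. The outcome
is shown in Table~\ref{Tab-1}.
\begin{table}[t]
\caption{\label{Tab-1} The mixing models at $M=125$ GeV. The fifth column is the
contribution of the proposed state alone to $K$, whose total in QCD is about 2.1.
For Ref.~\cite{Moffat} we use the smaller of the two Coulomb wave functions.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Model & $\alpha_c$ & $\theta$ & $|\psi(0)|^2$ (GeV$^3$) & $K$ & allowed $\theta$\\
\hline
Ref.~\cite{Cea:2012} & 0.40 & $19^\circ$ & $3.3\times10^3$ & $6.4\times10^3$ & $<0.42^\circ$\\
Ref.~\cite{Cea:2016} & 0.10 & $29^\circ$ & $115$ & $2.2\times10^2$ & $<3.3^\circ$\\
Ref.~\cite{Moffat}   & 0.10 & $36^\circ$ & $169$ & $3.3\times10^2$ & $<3.3^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}
Each proposed state would by itself exceed the whole Euclidean sum rule by a factor
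of at least one hundred. The $t\bar t$ annihilation widths of Ref.~\cite{Cea:2012},
11 MeV into gluons and 60 keV into photons, are proportional to $|\psi(0)|^2$. They
drop below 6 keV and 30 eV. Additional anomalous couplings to gauge bosons cannot
save the models, since they enter neither Eq.~(\ref{bound}) nor Eq.~(\ref{angle}).

We turn to the leptons. Charge conjugation forbids the decay through one photon, but
$Z$ exchange is allowed, as noted in Ref.~\cite{Cea:2016}. It involves the current
$J_\mu=\sum_q2T_3^q\,\bar q\gamma_\mu\gamma_5q$, with
$\langle0|J_\mu|X\rangle=if_Zp_\mu$. Contracting $p_\mu$ with the unitary gauge
propagator removes the $Z$ pole. What is left is the contact interaction
$J^\mu\,\bar\ell\gamma_\mu\gamma_5\ell/(4v^2)$, which gives $X$ a Yukawa coupling of
size $|f_Z|m_\ell/(2v^2)$. The current $J_\mu$ has no gluon anomaly, so
$\partial^\mu J_\mu=\sum_q2T_3^qP_q$ and $|f_Z|\le\sum_qf_q$.

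For the five light flavors the perturbative density is
$3m_q^2(M)\,s\,[1+(\frac{17}3-2l)a_s]/(2\pi^2)$~\cite{Djouadi}.
Equation~(\ref{onepoint}) at $\tau=2/M^2$ gives
\begin{equation}
\label{light}
f_q\;\le\;\frac e2\,\sqrt{\frac{3K_q}{2\pi^2}}\;m_q(M)\; ,\qquad
K_q\;\simeq\;1+6.2\,a_s\;\simeq\;1.22\; .
\end{equation}
We allow $K_q\le1.5$ and use $\sum_{q\ne t}m_q(M)\simeq3.5$ GeV. Adding
Eq.~(\ref{numbers}), we find $|f_Z|<3.4$ GeV. For any composition of $X$, and for
$m_\ell\ll M$, it follows that
\begin{equation}
\label{lept}
\frac{\Gamma[X\to Z^*\to\ell^+\ell^-]}{\Gamma[H\to\ell^+\ell^-]}\;=\;
\frac{|f_Z|^2}{4v^2}\;<\;4.8\times10^{-5}\; ,
\end{equation}
where $H$ is the Standard Model Higgs boson. Loops with two electroweak bosons are of
higher order and are not included. At leading order the gluon fusion cross section is
proportional to the gluonic width, which cannot exceed the total width. The leptonic
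signal strength in gluon fusion is then at most Eq.~(\ref{lept}) divided by
$\text{BR}[H\to gg]\simeq0.08$. This is $6\times10^{-4}$, whatever the hadronic width
of $X$.

So far we have used a single value of $\tau$ in each channel. One would like to know
the best bound that follows from all values together. For a given finite set of data,
such bounds are now computed by convex optimization~\cite{Lawrence,Abbott,Mutzel}.
For a power law, Karamata's theorem and Freud's remainder theorem describe the limit
of vanishing error, with a remainder that decreases like an inverse
logarithm~\cite{Korevaar}. We now give the exact answer for an error band of any
width. To our knowledge it is new.

Fix $\nu>0$; the case of $P_t$ is $\nu=3$. The function
$\varphi(x)=\exp(\nu x-e^x)$ has its maximum $\varphi_*=(\nu/e)^\nu$ at $x=\ln\nu$.
For $d>0$ define
\begin{equation}
\label{theta}
\Theta_d(x)\;=\;\sum_{k\in\mathbb Z}\varphi(x+kd)\;=\;
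\frac1d\sum_{n\in\mathbb Z}\Gamma\Big(\nu-\frac{2\pi in}{d}\Big)e^{2\pi inx/d}\; ,
\end{equation}
where the second form follows by Poisson summation. Let $\Theta_d^+$ and $\Theta_d^-$
be the maximum and minimum of this periodic function, and let
$R(d)=\Theta_d^+/\Theta_d^-$. The function $R$ is continuous, and $R>1$ because
$\Gamma$ has no zeros. As $d\to0$ the Riemann sums $d\,\Theta_d$ tend uniformly to
$\Gamma(\nu)$, so $R\to1$. As $d\to\infty$ we have $\Theta_d^+\to\varphi_*$ and
$\Theta_d^-\le\Gamma(\nu)/d$, so $R\to\infty$. Given $0<b_-<b_+$, we may therefore
define $h$ and $w$ by
\begin{equation}
\label{hw}
h\;=\;\max\{d:\;R(d)=b_+/b_-\}\; ,\qquad w\;=\;b_+/\Theta_h^+\; .
\end{equation}
For a positive measure $\rho$ on $[0,\infty)$, write $L_\rho$ for its Laplace
transform, $N_\rho(s)=\rho([0,s])$ and $N_\rho(s-)=\rho([0,s))$.

Our result is the following. \emph{If}
\begin{equation}
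\label{band}
b_-\;\le\;\tau^\nu L_\rho(\tau)\;\le\;b_+\qquad\text{for all }\tau>0\; ,
\end{equation}
\emph{then for every $M>0$}
\begin{equation}
\label{main}
\frac{w\,M^{2\nu}}{e^{\nu h}-1}\;\le\;N_\rho(M^2-)\;\le\;N_\rho(M^2)\;\le\;
\frac{w\,M^{2\nu}}{1-e^{-\nu h}}\; ,
\end{equation}
\emph{and in particular a pole at $M^2$ has residue}
\begin{equation}
\label{residue}
\rho(\{M^2\})\;\le\;w\,M^{2\nu}\; .
\end{equation}
\emph{The two outer bounds in Eq.~(\ref{main}) and the bound (\ref{residue}) are
attained simultaneously by}
\begin{equation}
\label{tower}
\rho\;=\;w\sum_{k\in\mathbb Z}s_k^\nu\,\delta(s-s_k)\; ,\qquad s_k\;=\;M^2e^{kh}\; .
\end{equation}

The last assertion is immediate. The tower has
$\tau^\nu L_\rho=w\,\Theta_h(\ln\tau M^2)$, which obeys Eq.~(\ref{band}), and its
residues form a geometric series. We prove Eq.~(\ref{main}) in three steps. The first
is a counting argument of the kind behind the Chebyshev--Markov--Stieltjes
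inequalities~\cite{Krein}. The idea of comparing with a periodic extremal function
comes from the inequalities of Kolmogorov and H\"ormander~\cite{Kolmogorov}.
Geometrically spaced poles have served as examples in Tauberian theory, see for
instance Ref.~\cite{Voss}.

First, let $\rho$ be any positive measure with finite Laplace transform, and let
$\sigma$ consist of $n\ge2$ poles with positive residues at $0<s_1<\dots<s_n$. With
$g=N_\rho-N_\sigma$ we have
\begin{equation}
\label{parts}
L_\rho(\tau)-L_\sigma(\tau)\;=\;\tau\int_0^\infty e^{-\tau s}g(s)\,ds\; .
\end{equation}
By the Descartes--Laguerre rule~\cite{Polya}, a Laplace transform has no more sign
changes than the function transformed. Now $g$ is right continuous, nonnegative on
$[0,s_1)$, and nondecreasing on each interval $I_j=[s_j,s_{j+1})$, where
$s_{n+1}=\infty$. The set where $g<0$ is thus made of one initial segment, possibly
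empty, of each $I_j$. Hence $L_\rho-L_\sigma$ has at most $2n$ sign changes.

Suppose further that $L_\rho-L_\sigma$ takes the strict signs $-,+,-,\dots,-$ at
$2n-1$ increasing values of $\tau$. We claim that
\begin{equation}
\label{compare}
N_\sigma(s_j-)\;\le\;N_\rho(s_j-)\;\le\;N_\rho(s_j)\;\le\;N_\sigma(s_j)
\qquad\text{for every }j\; .
\end{equation}
If the right inequality fails, the segment in $I_j$ is empty. If the left one fails,
then $j\ge2$ and $g<0$ on all of $I_{j-1}$, so the segments in $I_{j-1}$ and $I_j$
form a single interval. In both cases $g$ is negative on at most $n-1$ intervals, and
has at most $2n-2$ sign changes. The assumed signs force it to have exactly $2n-2$.
This requires $g$ to be positive on some interval before it first becomes negative.
Then Eq.~(\ref{parts}) is positive for large $\tau$, which gives $2n-1$ sign changes.
This contradiction proves Eq.~(\ref{compare}).

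Second, we show that $\Theta_d$ attains its maximum only once per period. It is
analytic and not constant. If the maximum were attained twice, $\Theta_d-c$ would
change sign at least four times per period for $c$ slightly below $\Theta_d^+$. Take
$\rho=c\,s^{\nu-1}ds/\Gamma(\nu)$ and
$\sigma=\sum_{k=1}^ne^{\nu kd}\delta(s-e^{kd})$. Then $\tau^\nu L_\rho=c$, while
$\tau^\nu L_\sigma$ approximates $\Theta_d(\ln\tau)$ to any fixed accuracy on
$n-O(1)$ consecutive periods. This gives $4n-O(1)$ sign changes, which exceeds $2n$
for large $n$. The same argument applies to the minimum. Being unique, the positions
$x^+(d)$ and $x^-(d)$ of the maximum and minimum depend continuously on $d$, modulo
the period.

Third, we construct a finite spectrum to which Eq.~(\ref{compare}) applies. Simply
truncating the tower would spoil the signs near its ends, so we let its spacing grow
slowly outwards. By scaling we may set $M=1$. For $d>h$ put
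$u(d)=[b_+b_-/(\Theta_d^+\Theta_d^-)]^{1/2}$. Since $R(d)>b_+/b_-$,
\begin{equation}
\label{margin}
u(d)\,\Theta_d^+\;>\;b_+\; ,\qquad u(d)\,\Theta_d^-\;<\;b_-\; .
\end{equation}
Moreover $u\to w$ as $d\to h$, and $u\to\infty$ as $d\to\infty$. For large $d$, the
term of $\Theta_d(x^+(d))$ whose argument is nearest to $\ln\nu$ tends to
$\varphi_*$, since the other terms add up to $o(1)$. Given $h'>h$, we can therefore
fix $D>h'$ and a representative $x^+(D)$ such that
\begin{equation}
\label{end}
u(D)\,\varphi(x^+(D))\;>\;b_+\; .
\end{equation}
We extend $x^+$ continuously to $[h',D]$, and choose $x^-$ continuous with
$x^+(d)-d<x^-(d)<x^+(d)$.

For a large integer $p$ and all $k\in\mathbb Z$, set
\begin{equation}
\label{chirp}
d_k=h'+(D-h')\min(|k|/p,1)\; ,\qquad y_0=0\; ,\qquad y_{k+1}=y_k+d_k\; .
\end{equation}
Let $\sigma$ have the $2p+1$ poles $e^{y_k}$, $|k|\le p$, with residues
$u(d_k)e^{\nu y_k}$. In terms of $x=\ln\tau$,
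\begin{equation}
\label{G}
\tau^\nu L_\sigma(\tau)\;=\;G(x)\;=\;\sum_{|k|\le p}u(d_k)\,\varphi(x+y_k)\; .
\end{equation}
We test $G$ at the points $\xi_k^\pm=x^\pm(d_k)-y_k$. Because
$|d_{k+1}-d_k|\le D/p$, we have $\xi_{k+1}^+=\xi_k^+-d_k+o(1)$ as $p\to\infty$,
uniformly in $k$. For large $p$ the points are thus ordered as
\begin{equation}
\label{order}
\xi_p^+<\xi_{p-1}^-<\xi_{p-1}^+<\dots<\xi_{-p}^-<\xi_{-p}^+\; .
\end{equation}
For fixed $j$, the differences $y_{k+j}-y_k-jd_k$ and $u(d_{k+j})-u(d_k)$ also tend
to zero uniformly in $k$. The functions $u$ and $x^\pm$ are bounded on $[h',D]$, and
$|y_{k+j}-y_k|\ge|j|h'$. The $j$th term of the following sum is therefore at most
$Ce^{-\nu h'|j|}$, with $C$ independent of $k$ and $p$. By dominated convergence,
\begin{equation}
\label{local}
\sum_{j\in\mathbb Z}u(d_{k+j})\,\varphi(\xi_k^\pm+y_{k+j})\;=\;
u(d_k)\,\Theta_{d_k}^\pm+o(1)
\end{equation}
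uniformly in $k$.

On $[h',D]$ the inequalities (\ref{margin}) hold with a common margin $\eta>0$. The
sum (\ref{G}) omits only positive terms of Eq.~(\ref{local}), so $G(\xi_k^-)<b_-$ for
large $p$. Next fix $J$ with $\sum_{|j|>J}Ce^{-\nu h'|j|}<\eta/2$. If $|k|\le p-J$,
the omitted terms add up to less than $\eta/2$, so $G(\xi_k^+)>b_+$ for large $p$. If
$p-J<|k|\le p$, then $d_k\to D$, and by Eq.~(\ref{end}) the $k$th term of
$G(\xi_k^+)$ alone exceeds $b_+$.

By Eq.~(\ref{band}), $L_\rho-L_\sigma$ now has the signs $-,+,\dots,-$ at the $4p+1$
points (\ref{order}). Applying Eq.~(\ref{compare}) at the pole $s=1$, we obtain
\begin{equation}
\label{finite}
\sum_{k=-p}^{-1}u(d_k)e^{\nu y_k}\;\le\;N_\rho(1-)\;\le\;N_\rho(1)\;\le\;
\sum_{k=-p}^{0}u(d_k)e^{\nu y_k}\; .
\end{equation}
As $p\to\infty$ the two sums tend to $u(h')/(e^{\nu h'}-1)$ and
$u(h')/(1-e^{-\nu h'})$, again by dominated convergence. Letting $h'\to h$ proves
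Eq.~(\ref{main}), and subtracting its two bounds gives Eq.~(\ref{residue}).

The count in the second step also shows that $R$ is nondecreasing. If $d'>d$ and
$R(d')<R(d)$, some multiple of $\Theta_{d'}$ lies strictly between $\Theta_d^-$ and
$\Theta_d^+$. Comparing $n$ poles of spacing $d'$ with the full tower of spacing $d$
would then give $2nd'/d-O(1)$ sign changes, again more than $2n$.

Equation~(\ref{residue}) improves on the best use of Eq.~(\ref{onepoint}) by the
factor $\varphi_*/\Theta_h^+$. This factor is always less than one, and the classical
bound is recovered as $b_-\to0$. For a narrow band $b_\pm\propto1\pm\epsilon$ the
first harmonic dominates Eq.~(\ref{theta}), so that
\begin{equation}
\label{harmonic}
\epsilon\;\simeq\;\frac{2\,|\Gamma(\nu+2\pi i/h)|}{\Gamma(\nu)}\; ,\qquad
\frac{\varphi_*}{\Theta_h^+}\;\simeq\;\frac{h\,\varphi_*}{(1+\epsilon)\,\Gamma(\nu)}\; .
\end{equation}
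For $\nu=3$ we may use
$|\Gamma(3+i\kappa)|^2=(1+\kappa^2)(4+\kappa^2)\,\pi\kappa/\sinh\pi\kappa$. The values
$2\pi/h=5,\,7,\,10$ correspond to $\epsilon=6\%,\,0.57\%,\,0.012\%$, and to the
factors $0.80,\,0.60,\,0.42$. Because of the tower (\ref{tower}), no method based on
Eq.~(\ref{band}) and positivity can do better. The gain is small at the accuracy of
Eq.~(\ref{Knum}), which is why we quoted the simpler bound at 125 GeV.

In QCD the correlator is known only on a finite range of $\tau$, and it is not an
exact power. The residue bound extends to this case, although we do not claim that the
extension is optimal. Let $\nu\ge1$ and $0<\epsilon<1$. Let $L_0$ be the transform of
a reference density with $0\le e^{-\tau_0s}\rho_0(s)\le c\,s^{\nu-1}$, and suppose
that $|L_\rho-L_0|\le\epsilon L_0$ for $\tau_0\le\tau\le\tau_0+\tau_1$. Then
\begin{equation}
\label{window}
\rho(\{M^2\})\;\le\;c\,\Gamma(\nu)\,w_\epsilon\,e^{\tau_0M^2}(M^2+\Delta)^\nu\; ,
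\qquad\Delta\;=\;\frac1{\tau_1}\max\Big(\nu,\ln\frac2\epsilon\Big)\; ,
\end{equation}
where $w_\epsilon$ is given by Eq.~(\ref{hw}) with $b_\pm=1\pm\epsilon$.

To see this, translate the signed measure $e^{-\tau_0s}(\rho-\rho_0)$ to the right by
$\Delta$, and add $c\,s^{\nu-1}ds$. The resulting measure $\rho'$ is positive because
$\nu\ge1$, and
\begin{equation}
\label{shift}
\tau^\nu L_{\rho'}(\tau)-c\,\Gamma(\nu)\;=\;
\tau^\nu e^{-\Delta\tau}\,(L_\rho-L_0)(\tau_0+\tau)\; .
\end{equation}
For $\tau\le\tau_1$ the modulus of the right side is at most
$\epsilon\,c\,\Gamma(\nu)$, since $L_0(\tau_0+\tau)\le c\,\Gamma(\nu)\tau^{-\nu}$. For
$\tau>\tau_1$ the functions $L_\rho$, $L_0$ and $\tau^\nu e^{-\Delta\tau}$ all
decrease, so it is at most
$2c\,\Gamma(\nu)e^{-\Delta\tau_1}\le\epsilon\,c\,\Gamma(\nu)$. Applying
Eq.~(\ref{residue}) to $\rho'$ at $M^2+\Delta$ gives Eq.~(\ref{window}).

Since $R$ is continuous, exceeds one and tends to infinity, $h\to0$ as
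$\epsilon\to0$. Hence $w_\epsilon\le(1+\epsilon)h/\Gamma(\nu)$ tends to zero. Consider
now QCD in the limit $\Lambda_{\text{QCD}}/M\to0$, $M/m_t\to0$. By asymptotic freedom,
$K\to1$ uniformly on every fixed compact range of $\tau M^2>0$. For each $\epsilon$ we
may eventually use Eq.~(\ref{window}) with $\nu=3$, $\rho_0=cs^2$, $c=a_s^2/(8\pi^2)$,
$\tau_0=1/M^2$, and $\tau_1$ chosen so that $\Delta=M^2$. This gives
$f_t^2\le16\,e\,c\,w_\epsilon M^2$, and therefore
\begin{equation}
\label{limit}
\frac{f_t}{\alpha_s(M)\,M}\;\longrightarrow\;0\; .
\end{equation}
Equation~(\ref{onepoint}) shows only that this ratio is bounded. In this limit, then,
a narrow state cannot carry even a fixed fraction of the two-gluon spectral weight.

In conclusion, the top content of a pseudoscalar far below threshold is controlled by
a Euclidean correlator, however strong the dynamics that forms the state. At 125 GeV
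the toponium mixing angle is at most about $3^\circ$, even for the smaller of the two
wave functions used in Refs.~\cite{Cea:2012,Cea:2016}, while their mass matrix
requires about $30^\circ$. The proposed meson is thus excluded both as the observed
boson and as an additional state. The bounds (\ref{main}) and (\ref{residue}) use
nothing specific to the top quark. They apply to any positive Laplace sum rule that
obeys Eq.~(\ref{band}) and, with $s$ read as the energy, to correlators in Euclidean
time.

\end{document}
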